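\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\RR}{{\mathcal R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Periodic approximation]{A short proof of the periodic approximation
theorem for reflectionless Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Poltoratski and Remling showed that a Jacobi matrix is reflectionless on a set $B$
precisely when it is a limit of uniformly bounded periodic Jacobi matrices whose
spectra tend to $B$ in measure. We give a short proof. It changes the two
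functions that make up the spectral data one at a time, in such an order that
weak convergence of measures justifies every step.
\end{abstract}
\maketitle

\section{Introduction}
This note gives a simpler proof of the periodic approximation theorem of
Poltoratski and Remling \cite{PR}. We adopt their conventions. Thus a
\textit{Jacobi matrix} is an operator on $\ell^2(\Z)$ of the form
\[
(Ju)(n) = a(n)u(n+1)+a(n-1)u(n-1)+b(n)u(n) ,
\]
with bounded coefficients $a(n)\ge 0$, $b(n)\in\R$. We write $\J_R$ for the set of
Jacobi matrices of norm at most $R$, and we measure distances by
\[
d(J,J') = \sum_{n\in\Z} 2^{-|n|} \left( |a(n)-a'(n)| + |b(n)-b'(n)| \right) .
\]
Convergence in $\J_R$ then means convergence of each coefficient or, equivalently,
strong convergence.

Let $g_n(z)=\langle \delta_n,(J-z)^{-1}\delta_n\rangle$ be the diagonal Green function,
and let $B\subset\R$ be a bounded Borel set. We say that $J$ is \textit{reflectionless}
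on $B$, and write $J\in\RR(B)$, if $\re g_n(t)=0$ for all $n\in\Z$ and almost all $t\in B$.
Values on the real line are boundary values from the upper half plane $\C^+$, and
both ``almost all'' and $|\cdot|$ refer to Lebesgue measure. Finally, $J$ is
\textit{periodic} if the sequences $a,b$ are periodic.

Here is the result \cite[Theorem 1.1]{PR}.
\begin{Theorem}
\label{T1.1}
For a Jacobi matrix $J$ and a bounded Borel set $B$, the following are equivalent:\\
(i) $J\in\RR(B)$.\\
(ii) For some $R>0$, there are periodic $J_n\in\J_R$ such that $d(J_n,J)\to 0$ and
$|B\Delta\sigma(J_n)|\to 0$.
\end{Theorem}
The substantial implication is from (i) to (ii). Our construction will in fact
give $\|J_n\|\le\|J\|$.

The only earlier proof that we know of is the one in \cite{PR}, so let us compare
the two. Both describe $J$ by a pair of functions $(\xi,f)$ with values in $[0,1]$.
The Krein function $\xi$ determines a measure $\rho$, and $f$ tells us how $\rho$ is
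shared between the two half lines. For a periodic operator, $\xi=f=1/2$ on the spectrum,
and only the values $0$ and $1$ occur elsewhere.

In \cite{PR}, this form is imposed on $\xi$ first. Many small bands are inserted, and
their mass has to be estimated. Point masses appear between the bands, and $f$ usually
has a forbidden value there. So each point mass is split in two by a further band,
which requires another calculation (the Splitting Lemma). The resulting set is then made
periodic by the density theorem of Bogatyr\"ev, Peherstorfer, and Totik
\cite{Bog,Peh,Tot}, and a separate stability result \cite[Theorem 5.1]{PR} shows that the
operator can follow this last change of its spectrum.

We proceed in a different order. A slight contraction of $\xi$ towards $1/2$ removes
all point masses of $\rho$. After that, $f$ can be rounded to the values $0$ and $1$, and
only then do we round $\xi$. The point masses that now appear already belong to one
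half line each, so there is nothing to split. The small bands come last, and they are
added at places where $f$ can be set equal to $1/2$ without changing the operator.
Their mass therefore plays no role. This disposes of both calculations and of the
stability result. Moreover, since additional small bands do no harm, Chebyshev's
alternation theorem can take the place of the density theorem.

We do keep three ideas from \cite{PR}: approximating $f$ by a continuous function,
rounding $\xi$ so as to preserve its local averages, and adding small bands to the
spectrum. None of the results of that paper will be used.

Section 2 sets up the spectral data, and Section 3 provides the periodic sets.
Theorem \ref{T1.1} is proved in Section 4 for $|B|>0$, and the trivial case $|B|=0$
is dealt with in Section 5.

\section{Spectral data}
The material of this section is standard. The parametrization is that of
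\cite[Section 5]{Rem}; see \cite{Craig} for an earlier use of the Krein function in this
context and \cite[Chapters 2, 8]{Teschl} for general background.

Let $J_{\pm}$ be the restrictions of $J$ to the half lines $\pm n\ge 1$. Let $\nu_+$ be
$a(0)^2$ times the spectral measure of $J_+$ and $\delta_1$, and let $\nu_-$ be
$a(-1)^2$ times the spectral measure of $J_-$ and $\delta_{-1}$. Put
\[
m_{\pm}(z)=\int\frac{d\nu_{\pm}(t)}{t-z},\qquad \rho=\nu_++\nu_-,\qquad H=-\frac{1}{g_0} .
\]
Block inversion of $J-z$ gives
\begin{gather}
\label{2.1}
H(z) = z-b(0)+m_+(z)+m_-(z) = z-b(0)+\int\frac{d\rho(t)}{t-z} ,\\
\label{2.2}
a(0)^2g_1=\frac{m_+(H-m_+)}{H},\qquad a(-1)^2g_{-1}=\frac{m_-(H-m_-)}{H} .
\end{gather}
Now fix $R>0$ and write $I=[-R,R]$. If $J\in\J_R$, then the Herglotz function $H$ has
the exponential representation
\begin{equation}
\label{2.3}
H(z)=(z+R)\exp\left(\int_I\frac{\xi(t)\,dt}{t-z}\right) ,
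\end{equation}
where $\xi(t)=\frac{1}{\pi}\arg H(t)\in[0,1]$ is the \textit{Krein function}. Also,
$\nu_+=f\rho$ for a Borel function $f:I\to[0,1]$. We call $(\xi,f)$ spectral data of $J$.
It will be important to treat these as functions that are defined at every point of $I$.

In the other direction, for any Borel function $\xi:I\to[0,1]$, formula \eqref{2.3}
defines a Herglotz function $H=H_{\xi}$ that is holomorphic and zero free on
$\C\setminus I$. Then \eqref{2.1} determines a number $b(0)$ and a finite measure
$\rho=\rho_{\xi}$ on $I$. Call a pair of Borel functions $\xi,f:I\to[0,1]$
\textit{admissible} if $\xi=f=1/2$ on some set of positive measure. Almost everywhere
on this set, $\rho$ has the positive density $|H|/\pi$, so the measures $\nu_+=f\rho$ and
$\nu_-=(1-f)\rho$ have infinite supports. By the inverse spectral theorem for half line
Jacobi matrices, there is then exactly one Jacobi matrix $J(\xi,f)$ with these data
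$b(0),\nu_+,\nu_-$, and it has $a(n)>0$ for all $n$.

The pair $\delta_0,\delta_1$ is cyclic for this operator. So its spectrum is contained in a
closed set $P\subset\R$ if $g_0$ and $g_1$ extend holomorphically to $\C\setminus P$.
In particular, \eqref{2.2} shows that $J(\xi,f)\in\J_R$.
\begin{Proposition}
\label{P2.1}
Suppose that $J\in\J_R$ has spectral data $(\xi,f)$, and let $B\subset I$ be a Borel set
with $|B|>0$. Then $J\in\RR(B)$ if and only if $\xi=f=1/2$ almost everywhere on $B$.
\end{Proposition}
\begin{proof}
The condition $\re g_0=0$ says that $\xi=1/2$, so we may assume that this holds on $B$.
For almost every $t\in B$, we then have $H(t)=iy$ with $y>0$, and
\[
\im m_+=fy,\qquad \im m_-=(1-f)y,\qquad \re (m_++m_-)=b(0)-t .
\]
Hence, by \eqref{2.2},
\[
a(0)^2\re g_1-a(-1)^2\re g_{-1}=(1-2f)(b(0)-t) ,
\]
so $J\in\RR(B)$ forces $f=1/2$ almost everywhere on $B$.

Conversely, if $f=1/2$ there, then $(\xi,f)$ is admissible, so all $a(n)$ are positive.
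We have $g_n=u_+(n)u_-(n)g_0$, where $u_{\pm}$ are the Weyl solutions of $Ju=zu$, with
the initial values
\[
u_{\pm}(0)=1,\qquad a(0)u_+(1)=-m_+,\qquad a(0)u_-(1)=H-m_+ .
\]
Almost everywhere on $B$, we have $H-m_+=-\overline{m_+}$. Thus $u_-=\overline{u_+}$,
and $g_n=|u_+(n)|^2g_0$ is purely imaginary.
\end{proof}
The next fact is the only approximation tool we need. Convergence of measures always
means weak-$*$ convergence on $I$.
\begin{Proposition}
\label{P2.2}
Assume that all pairs below are admissible, and let $\rho=\rho_{\xi}$.\\
(a) If $f_k\rho\to f\rho$, then $J(\xi,f_k)\to J(\xi,f)$.\\
(b) If $\xi_k\,dt\to\xi\,dt$ and the discontinuities of $f$ form a $\rho$-null set, then
$J(\xi_k,f)\to J(\xi,f)$.
\end{Proposition}
\begin{proof}
By the Gram--Schmidt procedure, each coefficient other than $b(0)$ is a continuous
function of finitely many moments of $\nu_+$ or $\nu_-$. So it suffices to know that
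$b(0)$ and $\nu_{\pm}$ converge. This is clear in case (a).

In case (b), \eqref{2.3} shows that $H_{\xi_k}\to H_{\xi}$ uniformly on $|z|=2R$. Comparing
Laurent coefficients in \eqref{2.1}, we see that $b_k(0)\to b(0)$ and that the moments
of $\rho_{\xi_k}$ tend to those of $\rho$. Hence $\rho_{\xi_k}\to\rho$. Weak-$*$ convergence
of positive measures on $I$ extends to bounded Borel test functions that are
continuous at $\rho$-almost every point (the portmanteau theorem). Therefore
$f\rho_{\xi_k}\to f\rho$, and similarly for $1-f$.
\end{proof}

\section{Periodic sets}
A \textit{finite gap set} is a non-empty finite union of compact intervals of positive
length. We call $P\subset\R$ a \textit{periodic set} if
\[
P=\{z\in\C: T(z)\in[-1,1]\}
\]
for some non-constant real polynomial $T$. Such a set is a finite gap set.
As in \cite{PR}, we take the classical theory of periodic operators for granted.
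We need the following two statements from it.
\begin{Proposition}
\label{P3.1}
(a) If $J$ is periodic, then $J\in\RR(\sigma(J))$.\\
(b) If $P$ is a periodic set, $J\in\RR(P)$, and $\sigma(J)=P$, then $J$ is periodic.
\end{Proposition}
See \cite[Chapters 5, 7]{Simon} or \cite[Chapters 7--9]{Teschl}. Part (b) is often stated
in two halves: the components of $P$ have rational harmonic measures
\cite[Section 2]{CSZ}, and the isospectral torus of such a set consists of periodic
operators \cite[Section 3]{CSZrev}.
\begin{Lemma}
\label{L3.2}
Let $F\subset I$ be the union of a finite gap set and a finite set. Then there are a
finite set $Y$ and periodic sets $P_k$, with $F\subset P_k\subset I$, such that every
neighborhood of $F\cup Y$ contains $P_k$ for all large $k$.
\end{Lemma}
The sets we use are well known. They are discussed in \cite[Section 2]{CSZ}, where the
observation that a gap of $F$ meets at most one band is credited to Sodin--Yuditskii
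and Peherstorfer. Better bounds on the band lengths than the one below are also known;
see \cite[Theorem 1.2]{ShSo}.
\begin{proof}
Take the monic polynomial of degree $p$ with the least maximum modulus on $F$, and
divide it by this maximum to obtain $T$. The alternation theorem
\cite[Theorem 1.1]{CSZ} says that there are points $x_0<\ldots<x_p$ in $F$ with
$T(x_j)=(-1)^{p-j}$. For $-1<c<1$, the equation $T=c$ thus has a root in each interval
$(x_{j-1},x_j)$. These $p$ roots must be simple, and there are no others in $\C$.
Letting $c$ vary, we see that $P=T^{-1}([-1,1])$ consists of $p$ closed intervals
(\textit{bands}), one in each $[x_{j-1},x_j]$, on which $T$ is monotone. So $P$ is a
periodic set, and $F\subset P\subset[x_0,x_p]\subset I$. Since $x_j\in F$, each
component of $\R\setminus F$ meets at most one band.

The bands are short. Indeed, for $Q=T\pm 1$, all zeros $z_j$ of $Q$ lie in $I$, so
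on $I$ we have the following form of Laguerre's inequality:
\[
(Q')^2-QQ''=Q^2\sum_{j=1}^p\frac{1}{(x-z_j)^2}\ge\frac{p}{4R^2}\,Q^2 .
\]
On $P$, multiply this by $(1\mp T)/2\ge 0$ and add the two cases. The terms with $T''$
cancel, and we obtain $(T')^2\ge p(1-T^2)/(4R^2)$. So
$|(\arccos T)'|\ge\sqrt{p}/(2R)$ inside each band, and no band is longer than
$2\pi R/\sqrt{p}$.

Now let $p\to\infty$ along a subsequence on which, for each of the finitely many
components of $\R\setminus F$, the part of $P$ in this component is either always empty
or converges to a point. Let $Y$ be the set of these points.
\end{proof}

\section{Proof of the approximation theorem}
Throughout this section, $|B|>0$. We begin with the easy implication, which follows
from a standard weak convergence argument.
\begin{proof}[Proof of Theorem \ref{T1.1}, (ii) $\Rightarrow$ (i)]
Increase $R$ so that $B\subset I$, and let $\xi_n,\xi$ be the Krein functions of $J_n,J$.
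Since $J_n\to J$ strongly, we have $\ln H_{\xi_n}\to\ln H_{\xi}$ on $\C^+$. By \eqref{2.3},
this gives $\int_I\varphi\xi_n\,dt\to\int_I\varphi\xi\,dt$ for $\varphi(t)=1/(t-z)$,
$z\notin\R$. These functions span a dense subspace of $L^1(I)$, so the same is true
for all $\varphi\in L^1(I)$. By Proposition \ref{P3.1}(a), $\xi_n=1/2$ almost everywhere on
$\sigma(J_n)$. Hence, for every Borel set $S\subset B$,
\[
\left|\int_S\left(\xi-\tfrac12\right)dt\right|
=\lim_{n\to\infty}\left|\int_S\left(\xi_n-\tfrac12\right)dt\right|
\le\lim_{n\to\infty}|B\setminus\sigma(J_n)|=0 .
\]
So $\re g_0=0$ almost everywhere on $B$. The argument applies equally well with any other
site in place of $0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{T1.1}, (i) $\Rightarrow$ (ii)]
Let $J\in\RR(B)$ and $R=\|J\|$. Since $g_0$ is real and non-zero on $\R\setminus I$, we
have $|B\setminus I|=0$. So $R>0$, and we may assume that $B\subset I$.

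Fix $\epsilon>0$. Call a triple $(\xi,f,E)$ \textit{good} if $E\subset I$ is a Borel set
of positive measure, $\xi,f:I\to[0,1]$ are Borel functions that equal $1/2$
everywhere on $E$, and
\[
d(J(\xi,f),J)+|B\Delta E|<\epsilon .
\]
By Proposition \ref{P2.1}, the spectral data of $J$, together with the set
$E=\{t\in B:\xi(t)=f(t)=1/2\}$, form a good triple. Our task is to find a good
triple for which $J(\xi,f)$ is periodic with spectrum $E$.

Since the inequality is strict, we can make finitely many successive small changes.
After each of them, we again denote the current good triple by $(\xi,f,E)$, and
$H,\rho$ always belong to the current $\xi$.

\medskip\noindent
\textit{Step 1: We can make $E$ compact, and $f$ continuous and equal to $1/2$ near $E$.}

First replace $E$ by a compact subset of almost the same measure. The function $f-1/2$
vanishes on $E$, so it is an $L^1(\rho)$ limit of continuous functions with compact
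support in $\R\setminus E$. We can cut these off at the values $\pm 1/2$.
Now add $1/2$ and apply Proposition \ref{P2.2}(a).

\medskip\noindent
\textit{Step 2: We can make $E$ a finite gap set and remove all point masses of $\rho$.}

The sets $E_k=\{t\in I:\dist(t,E)\le 1/k\}$ are finite gap sets that decrease to $E$,
and $f=1/2$ on $E_k$ for large $k$. Let $\eta_k=1/2$ on $E_k$ and $\eta_k=\xi$ elsewhere,
and put
\[
\xi_k=\left(1-\frac1k\right)\eta_k+\frac{1}{2k} .
\]
Then $\xi_k\to\xi$ pointwise. Since $f$ is continuous, Proposition \ref{P2.2}(b) shows
that $(\xi_k,f,E_k)$ is good for large $k$. By \eqref{2.3},
\[
|H_{\xi_k}(z)|=|H_{\eta_k}(z)|^{1-1/k}\,|z^2-R^2|^{1/(2k)} ,
\]
and $H_{\eta_k}(x+iy)=O(1/y)$ as $y\to 0+$, by \eqref{2.1}. Therefore
\[
\rho_{\xi_k}(\{x\})=\lim_{y\to 0+}y\,|H_{\xi_k}(x+iy)|=0\qquad (x\in\R) .
\]
(This regularizing effect of fractional powers is classical; compare \cite{AD}.)

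\medskip\noindent
\textit{Step 3: We can make $f$ and $\xi$ step functions with values in $\{0,1\}$ on
$I\setminus E$, without changing $E$.}

We use a familiar rounding procedure. Let $\mu$ be a finite measure on $I$ without point
masses, and let $h:I\to[0,1]$ be a Borel function. Cut $I\setminus E$ into finitely many
intervals $L$ of length at most $1/k$. On each $L$, replace $h$ by the characteristic
function of a subinterval whose $\mu$-measure is $\int_L h\,d\mu$. The resulting
functions $h_k$ satisfy $h_k\mu\to h\mu$, because continuous functions on $I$ are
uniformly continuous.

Do this first with $h=f$ and $\mu=\rho$, and apply Proposition \ref{P2.2}(a).
The new $f$ has finitely many discontinuities, and these form a $\rho$-null set.
So we can next do it with $h=\xi$ and Lebesgue measure, and apply
Proposition \ref{P2.2}(b).

\medskip\noindent
\textit{Step 4: We make room for a periodic set.}

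Extend $\xi$ by $1$ to the left of $I$ and by $0$ to the right. For a step function,
\eqref{2.3} becomes a finite product over the jumps:
\begin{equation}
\label{4.1}
H(z)=\prod_x (z-x)^{\xi(x-)-\xi(x+)} .
\end{equation}
Let $X$ be the set of points of $I\setminus E$ at which $\xi$ jumps from $0$ to $1$, and
let $Z$ be the set of those at which it jumps from $1$ to $0$. Since $\xi$ takes no other
values off $E$, the function $H$ is meromorphic on $\C\setminus E$. Its poles there are
simple and form the set $X$, and its zeros form the set $Z$. In particular, $\rho$ is
supported by $E\cup X$. The values of $f$ at all other points thus have no influence on
$J(\xi,f)$.

Apply Lemma \ref{L3.2} to $F=E\cup Z$ to obtain $Y$ and $P_k$. Surround the points $x\in X$
by open intervals $U_x\subset I$ whose closures are disjoint from each other and from $F$,
and redefine $f$ as follows:
\begin{equation}
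\label{4.2}
f\equiv f(x)\in\{0,1\}\ \textrm{ on }U_x,\qquad
f\equiv\tfrac12\ \textrm{ on }I\setminus\bigcup_{x\in X}U_x .
\end{equation}
This does not change $f$ on $E\cup X$, and it makes $f$ continuous at every point of this
set. So Proposition \ref{P2.2}(b) allows us to move each jump $x\in X$ of $\xi$ slightly,
within $U_x$, to a point outside $Y$. This does not affect $F$, and we again call the
set of new positions $X$. Finally, shrink the intervals $U_x$ about these points until
their closures also miss $Y$, and define $f$ by \eqref{4.2} with the smaller intervals.
Once more, the operator stays the same.

\medskip\noindent
\textit{Step 5: We enlarge $E$ to $P_k$.}

Let $\xi_k=1/2$ on $P_k$ and $\xi_k=\xi$ elsewhere. The sets $P_k\supset E$ eventually lie
in any given neighborhood of the compact set $E\cup Z\cup Y$. Hence $|P_k\setminus E|\to 0$,
and for large $k$, the set $P_k$ misses all $U_x$, so that $f=1/2$ on $P_k$. Since $f$ is
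continuous at every point of the support of $\rho$, Proposition \ref{P2.2}(b) shows that
$(\xi_k,f,P_k)$ is good for large $k$.

Fix such a $k$, and let $J'=J(\xi_k,f)\in\J_R$. From now on, $H,m_+,g_n$ refer to $J'$.
We have $J'\in\RR(P_k)$ by Proposition \ref{P2.1}, and we claim that $\sigma(J')=P_k$.
Since $Z\subset P_k$, the only jumps of $\xi_k$ outside $P_k$ are those at $X$. So, by
\eqref{4.1}, $H$ has no zeros on $\C\setminus P_k$ and is holomorphic there except for
simple poles at the points of $X$. It follows that $m_+$ and $H-m_+$ are also holomorphic
there, apart from at most simple poles at these points. At any given $x\in X$, only one of
these two functions has a pole, because $f(x)\in\{0,1\}$. Therefore both
\[
g_0=-\frac1H\qquad\textrm{and}\qquad a(0)^2g_1=\frac{m_+(H-m_+)}{H}
\]
are holomorphic on $\C\setminus P_k$, and thus $\sigma(J')\subset P_k$. Equality holds
because $\im g_0>0$ almost everywhere on $P_k$.

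By Proposition \ref{P3.1}(b), $J'$ is periodic, and it satisfies
\[
d(J',J)+|B\Delta\sigma(J')|<\epsilon .
\]
Taking $\epsilon=1/n$, we obtain (ii).
\end{proof}

\section{Null sets}
If $|B|=0$, then every Jacobi matrix satisfies (i), and (ii) can be verified directly, as
in \cite[Section 6]{PR}. Restrict $J$ to the sites $-n,\ldots,n$, and let $J_n$ be the
direct sum of the translates of this finite matrix by multiples of $2n+1$. Then $J_n$ is
periodic, $\|J_n\|\le\|J\|$, and $d(J_n,J)\to 0$. The spectrum of $J_n$ is finite, so
$|B\Delta\sigma(J_n)|=0$. This completes the proof of Theorem \ref{T1.1}.

\end{document}
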